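\documentclass{amsart}
\usepackage{amssymb,eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irreg}{irreg}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand\HOM{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\newcommand\END{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\newcommand\kk{\Bbbk}
\newcommand\PP{\mathbb{P}^1}
\newcommand\Aff{\mathbb{A}^1}
\newcommand\Gm{\mathbb{G}_m}
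\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\mm{\mathbf{m}}
\newcommand\Four{\mathfrak{F}}
\newcommand\ft[1]{{#1}^\wedge}
\newcommand\mc{\star_{mid}}

\begin{document}
\title{Optimal reduction of irregular connections on $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arinkin and Deligne, Fourier transforms and middle convolutions reduce every irreducible rigid connection on $\PP$ to rank one. We find the shortest such reduction. More precisely, an explicit greedy algorithm reaches after $n$ steps the least rank attainable with $n$ rank-lowering steps, even if steps that do not lower the rank are free. This holds for all irreducible connections, rigid or not, and for wildly ramified $l$-adic local systems in every characteristic.
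\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ka}, N.~Katz proved that a tame irreducible rigid local system on an open subset of $\PP$ can be brought to rank one by rank one twists and middle convolutions. D.~Arinkin \cite{Ar} and, independently, P.~Deligne treated irregular singularities. The main theorem of \cite{Ar} says that the rank of an irreducible rigid connection $\cL$ with $\rk\cL>1$ can be lowered by a step of one of two kinds:
\begin{enumerate}
\item a rank one twist followed by a middle convolution;
\item a M\"obius transformation and a rank one twist, followed by the Fourier transform.
\end{enumerate}

Read backwards, a reduction in $n$ steps presents $\cL$ as an $n$-fold iterated integral transform of a rank one object. One therefore wants the shortest reduction. The algorithm of \cite{Ar} can be far from it: there are connections of rank $r$ on which it takes $r-1$ steps, although one step is enough (Example~\ref{ex:slow}).

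In this paper, we show that the shortest reduction is obtained by always taking the step that lowers the rank most, and we compute this step from the formal type. The resulting algorithm is optimal at every moment. No sequence of steps can overtake it, not even one that raises the rank and creates new singularities as often as it likes. Neither rigidity nor any condition on ramification is needed. The proof also works for $l$-adic local systems of any rank in any characteristic $p\ne l$.

The main tool is a tuple of partitions attached to an arbitrary formal type. For regular singularities it is the usual spectral type. We show that \emph{both} kinds of steps act on this tuple by Katz's rule for a single tame middle convolution. Optimality then becomes a statement about a Coxeter group.

Let us describe the closest earlier work. W.~Crawley-Boevey \cite{CB} interpreted Katz's rule as a reflection in a star-shaped root system. T.~Oshima \cite[Proposition~9.9]{Os} showed that Katz's reduction of a Fuchsian spectral type yields a Weyl group element of minimal length; our Proposition~\ref{pp:coxeter} is of the same nature. For unramified irregular singularities, root systems and unfoldings to Fuchsian types are studied in \cite{Hi,Os2}. E.~Rains \cite{Ra} relates equations with general singularities to Weyl groups of rational surfaces. J.~Dou\c{c}ot \cite{Do} asked whether the Katz--Deligne--Arinkin algorithm may stop at a local minimum of the rank that is not global, and settled the corresponding problem for a single exponential factor. That question concerns the limit $n\to\infty$ of Theorem~\ref{th:main}\eqref{it:opt}; our subject is the optimum for each $n$. The model for such a statement is the theorem of J.~Blanc and J.-P.~Furter \cite{BF} that a greedy algorithm computes the length of a plane Cremona transformation.

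\section{Main results}
Let $\kk$ be an algebraically closed field.

\subsection{Local systems and rigidity}
If $\kk$ has characteristic zero, a \emph{local system} is a vector bundle with connection on a dense open subset of $\PP$. If $\kk$ has characteristic $p>0$, it is a lisse $\overline{\mathbb Q}_l$-sheaf on such a subset, with $l\neq p$. We identify local systems that agree on a smaller open set.

Let $\cC$ be the corresponding category over $\kk((t))$: differential modules, or continuous $l$-adic Galois representations. Its unit object is $\one$. A local system $\cL$ has a formal type $\Psi_x(\cL)\in\cC$ at each $x\in\PP$; we use the local coordinate $z-x$ or $1/z$. We call $\cL$ \emph{rigid} if these formal types determine it up to isomorphism.

Every $V\in\cC$ is a direct sum of parts $V^s$ of pure slope $s\ge0$. Notation such as $V^{<1}$ or $\cC^{>1}$ refers to this decomposition, and \emph{tame} means of slope zero. The irregularity (Swan conductor) $\irreg V=\sum s\rk V^s$ is an integer. Let $V^{hor}$ be the largest trivial subobject of $V$, and put
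\[
\delta(V)=\irreg V+\rk V-\rk V^{hor},\qquad \delta'(V)=\sum_s\max(s,1)\rk V^s .
\]

\subsection{Fourier transform and middle convolution}
Let $\cL$ be irreducible. Its Fourier transform $\ft\cL$ is the generic part of $\Four(j_{!*}\cL)$, where $j_{!*}\cL$ is the middle extension to $\Aff$. It is irreducible, except that it vanishes for the rank one systems $\cE_a$ ($a\in\kk$) obtained by restricting the Fourier kernel.

A \emph{Kummer system} is a tame rank one local system $\cK$ on $\Gm$. For nontrivial $\cK$ we have Katz's middle convolution $\cL\mc\cK$. If $\rk\cL>1$, it is irreducible and is characterized by
\begin{equation}\label{eq:mc}
\ft{(\cL\mc\cK)}=\ft\cL\otimes\cK^{-1};
\end{equation}
see \cite[Proposition~2.10.5]{Ka} and \cite[Section~2.3]{Ar}.

\begin{definition}
Call $\cL$ and $\phi^*\cL\otimes\ell$ \emph{equivalent} if $\phi\in\operatorname{Aut}(\PP)$ and $\rk\ell=1$. A \emph{step} from $\cL$ to $\cL'$ is a Fourier transform or a middle convolution, preceded and followed by an equivalence; here $\cL$ and $\cL'$ are irreducible. The step is a \emph{descent} if $\rk\cL'<\rk\cL$.
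\end{definition}

\subsection{Main theorem}
A \emph{greedy sequence} $\cL=\cL_0,\cL_1,\dots$ is formed as follows. If $\cL_n$ admits a descent, $\cL_{n+1}$ is the result of any descent of least resulting rank. Otherwise $\cL_{n+1}=\cL_n$. Put
\[
d(V)=\min_{\ell\in\cC,\ \rk\ell=1}\ \min\{\delta(V\otimes\ell^{-1}),\,\delta'(V\otimes\ell^{-1})\},\qquad
D(\cL)=\sum_{x\in\PP}d(\Psi_x(\cL)).
\]

\begin{THEOREM}\label{th:main}
Let $\cL$ be an irreducible local system of rank $r>1$, and let $(\cL_n)$ be a greedy sequence starting at $\cL$.
\begin{enumerate}
\item\label{it:opt} Suppose $\cM$ is obtained from $\cL$ by any finite sequence of steps, at most $n$ of which are descents. Then $\rk\cM\ge\rk\cL_n$.
\item\label{it:formula} $\cL$ admits a descent if and only if $D(\cL)<2r$. In that case $\rk\cL_1=D(\cL)-r$.
\item\label{it:rigid} The greedy sequence reaches rank one if and only if $\cL$ is rigid.
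\end{enumerate}
\end{THEOREM}

The point of the theorem is \eqref{it:opt}. For connections, \eqref{it:rigid} is the theorem of \cite{Ar}, and for $l$-adic systems of rank at most $p$ it is Deligne's observation \cite[Section~6.2]{Ar}. We include a short proof of \eqref{it:rigid} that covers all cases.

The \emph{length} of an irreducible rigid local system is the least number of steps that bring it to rank one.

\begin{corollary}
The ranks $\rk\cL_n$ do not depend on the choice of greedy sequence. If $\cL$ is rigid, its length is the least $n$ with $\rk\cL_n=1$.\qed
\end{corollary}

\section{Local systems and Fourier transform}

This section collects known facts and two consequences of them.

\subsection{Slopes}\label{sc:slopes}
If $V,W\in\cC$ are pure of different slopes, then $\HOM(V,W)$ is pure of the larger slope. If both are pure of slope $s$, the slopes of $\HOM(V,W)$ are at most $s$, and we put
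\[
\kappa(V,W)=s\rk V\rk W-\irreg\HOM(V,W).
\]
We use the following facts.
\begin{itemize}
\item[(F1)] A tame indecomposable object is $\ell\otimes U_n$, where $\rk\ell=1$ and $U_n$ is the unipotent Jordan block of rank $n$.
\item[(F2)] If $W$ is indecomposable of integral slope $s>0$, some rank one twist of $W$ has smaller slope.
\item[(F3)] Suppose $V,W$ are pure of slope $a/b>0$, in lowest terms, and $b$ is invertible in $\kk$. Then $\kappa(V,W)\le (a/b^2)\rk V\rk W$.
\item[(F4)] Every $V\in\cC$ is the formal type at $0$ of a local system on $\Gm$ that is tame at $\infty$ \cite{Ka2,Ka3}.
\end{itemize}
For connections, (F1)--(F3) follow from the formal classification; see \cite{Mal} and \cite[Section~4]{Ar}.

In characteristic $p$, (F1) is standard, and (F2), (F3) are seen as follows. Let $G$ be the Galois group of $\kk((t))$. The quotient $G^s/G^{s+}$ of its upper ramification filtration is abelian, and its characters embed canonically into the line $\Hom_\kk(\mathfrak m^s/\mathfrak m^{s+},\kk\,dt/t)$ \cite[6.13]{AS}. Here $\mathfrak m^s$ and $\mathfrak m^{s+}$ consist of the elements of valuation $\ge s$ and $>s$ in the separable closure. For integral $s$, the substitutions $t\mapsto ct$ act transitively on the nonzero vectors of this line. One nontrivial character extends to $G$, by Artin--Schreier--Witt theory. Hence all of them do, which gives (F2). In (F3), $G$ acts on the line through a character of order $b$. So each character of $G^s/G^{s+}$ has multiplicity at most $(\rk W)/b$ in $W$, and $\HOM(V,W)^{<s}$ has rank at most $(\rk V\rk W)/b$.

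Here is a consequence of (F4). Given rank one objects $\ell_x\in\cC$ ($x\in\PP$), almost all trivial, there are a rank one local system $\ell$ and a possibly trivial Kummer system $\cK$ with
\begin{equation}\label{eq:glob}
\Psi_x(\ell)\simeq\ell_x\quad(x\ne\infty),\qquad\Psi_\infty(\ell\otimes\cK^{-1})\simeq\ell_\infty .
\end{equation}

\subsection{Euler--Poincar\'e formula and ranks}
The middle extension of $\cL$ to $\PP$ has Euler characteristic
\begin{equation}\label{eq:EP}
\chi(\cL)=2\rk\cL-\sum_{x\in\PP}\delta(\Psi_x(\cL)).
\end{equation}
For irreducible $\cL$, applying this to the fibers of the two transforms gives
\begin{align}
\rk\cL+\rk\ft\cL&=\sum_{x\in\Aff}\delta(\Psi_x(\cL))+\delta'(\Psi_\infty(\cL)),\label{eq:rkF}\\
\rk\cL+\rk(\cL\mc\cK)&=\sum_{x\in\Aff}\delta(\Psi_x(\cL))+\delta(\Psi_\infty(\cL\otimes\cK));\label{eq:rkM}
\end{align}
see \cite[Section~3]{Ar} and \cite[Chapter~3]{Ka}.

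An irreducible $\cL$ is rigid if and only if $\chi(\END(\cL))=2$; see \cite{BE} for connections, and \cite[Theorem~5.0.2]{Ka} and \cite{Fu} for $l$-adic systems. Steps preserve rigidity \cite[Theorem~3.0.3]{Ka}, \cite[Theorem~4.3]{BE}.

\subsection{Local Fourier transform}
We use the following results of \cite[Sections~2.3, 2.4]{La} and, for connections, of \cite{BE} and \cite[Section~2]{Ar2}. There are equivalences
\[
\alpha:\cC^{<1}\to\cC,\qquad\beta:\cC^{>1}\to\cC^{>1}.
\]
They change the pair $(\rho,\sigma)=(\rk,\irreg)$ into $(\rho-\sigma,\sigma)$ and $(\sigma-\rho,\sigma)$, respectively. For a holonomic $\mathcal D$-module or a perverse sheaf $M$ on $\Aff$, with vanishing cycles $\Phi_a(M)\in\cC$,
\begin{equation}\label{eq:phase}
\Phi_a(\Four M)\simeq\alpha\bigl((\Psi_\infty(M)\otimes\cE_a)^{<1}\bigr),\qquad
\Psi_\infty(\Four M)^{>1}\simeq\beta\bigl(\Psi_\infty(M)^{>1}\bigr).
\end{equation}
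Here $\cE_a$ stands for its formal type at $\infty$. Every rank one object of slope $\le1$ is a tame twist of exactly one $\cE_a$. On isomorphism classes, $\Four^2$ and $\beta^2$ are the change of sign of the coordinate. Finally, $\Phi_a=\Psi_a/\Psi_a^{hor}$ for a middle extension, and $\Phi_a=\Psi_a$ for a $!$- or $*$-extension across $a$.

\begin{lemma}\label{lm:kappa}
The functors $\alpha$ and $\beta$ preserve $\kappa$.
\end{lemma}
\begin{proof}
Being a derived equivalence, $\Four$ preserves $\langle M,N\rangle=\sum(-1)^i\dim\Ext^i(M,N)$. Let $M$ and $N$ be smooth on $\Gm$, with restrictions $M^\circ$ and $N^\circ$. Put $\gamma(M)=\rk\Phi_0(M)-\rk M^\circ$. In the Grothendieck group, $M$ differs from both $j_!M^\circ$ and $j_*M^\circ$ by $\gamma(M)$ copies of the simple object supported at $0$. Use $j_!$ for $M$ and $j_*$ for $N$. Adjunction and the Euler--Poincar\'e formula on $\Gm$ give
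\[
\langle M,N\rangle=\gamma(M)\gamma(N)-\sum_{x=0,\infty}\irreg\Psi_x(\HOM(M^\circ,N^\circ)).
\]

Let $V,W$ be pure of the same positive slope, with invariants $(\rho,\sigma)$ and $(\rho',\sigma')$. Place them at $0$ by (F4), and let $M,N$ be the $!$-extensions. Then $\langle M,N\rangle=-\irreg\HOM(V,W)$. By \eqref{eq:phase}, $\Four M$ is smooth on $\Gm$ and tame at $0$, and $\gamma(\Four M)=-\sigma$. Its formal type at $\infty$ is $\alpha^{-1}V$, up to the sign of the coordinate. Therefore
\[
\irreg\HOM(\alpha^{-1}V,\alpha^{-1}W)=\irreg\HOM(V,W)+\sigma\sigma'.
\]
If the slope exceeds one, place $V,W$ at $\infty$ instead. Now $\Four M$ is smooth of rank $\sigma$ on $\Aff$. Its formal type at $\infty$ is the sum of $\beta V$ and a tame object of rank $\rho$. Therefore
\[
\irreg\HOM(\beta V,\beta W)=\irreg\HOM(V,W)+\sigma\sigma'-\rho\sigma'-\sigma\rho'.
\]
Since $\kappa(V,W)=\sigma\rho'-\irreg\HOM(V,W)$, both claims follow.
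\end{proof}

\begin{corollary}\label{co:kappa}
The inequality in \textup{(F3)} holds for all $b$.
\end{corollary}
\begin{proof}
If $p\mid b$, then $p\nmid a+b$. Apply (F3) to $\alpha^{-1}V$ and $\alpha^{-1}W$. Their slope is $a/(a+b)$, and their ranks are those of $V,W$ multiplied by $(a+b)/b$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Outline of proof}
We write $|\nu|$ for the sum of the parts of a partition $\nu$, and $\nu\cup\nu'$ for the partition formed by the parts of both.

\begin{definition}
A \emph{spectral datum} consists of a rank $r\ge1$, an integer $c$, and a finite multiset of partitions of $r$. Zero parts and trivial partitions $(r)$ may be added or deleted freely.

A \emph{marking} is a choice of one part, possibly zero, in each partition. Deleting the marked parts leaves the \emph{remainders} $\nu_i$; empty remainders are always discarded. The \emph{value} of the marking is $c+\sum|\nu_i|-r$.

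Two spectral data of ranks $r,r'$ with the same $c$ are related by a \emph{move} if they have markings with the same multiset of remainders $\{\nu_i\}$, and
\[
r+r'=c+\sum|\nu_i| .
\]
\end{definition}

Thus a move is determined by a marking, and the new rank is the value of that marking. For $c=0$ this is Katz's rule for tame middle convolution. The value is least exactly when a largest part is marked in each partition. We call such a marking \emph{best}.

We attach to each irreducible $\cL$ a spectral datum $\mm(\cL)$ of rank $\rk\cL$, and prove three statements.

\begin{proposition}\label{pp:coxeter}
Let $\mm_0,\dots,\mm_n$ be spectral data. Suppose that $\mm_{k+1}$ is obtained from $\mm_k$ by the move of a best marking when its value is less than $\rk\mm_k$, and that $\mm_{k+1}=\mm_k$ otherwise. If $\mm$ is obtained from $\mm_0$ by moves, at most $n$ of which lower the rank, then $\rk\mm\ge\rk\mm_n$.
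\end{proposition}

\begin{proposition}\label{pp:move}
If $\rk\cL>1$ and there is a step from $\cL$ to $\cL'$, then $\mm(\cL)$ and $\mm(\cL')$ are related by a move.
\end{proposition}

\begin{proposition}\label{pp:best}
Let $r=\rk\cL>1$, and let $r^*$ be the value of a best marking of $\mm(\cL)$. Then $r^*<r$ if and only if $D(\cL)<2r$. In that case $r^*=D(\cL)-r$, and some step from $\cL$ has resulting rank $r^*$.
\end{proposition}

Propositions~\ref{pp:move} and~\ref{pp:best} give Theorem~\ref{th:main}\eqref{it:formula}. For \eqref{it:opt}, we may assume $\rk\cL_n>1$. The same two propositions then show that the data $\mm_k=\mm(\cL_k)$ satisfy the hypothesis of Proposition~\ref{pp:coxeter}. If the sequence from $\cL$ to $\cM$ contains a term of rank one, cut it off at the first such term. This increases neither the final rank nor the number of descents. Now every step induces a move, and Proposition~\ref{pp:coxeter} gives \eqref{it:opt}. Part \eqref{it:rigid} is proved in Section~\ref{sc:rigid}.

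\subsection{Details of the proof: moves}
The argument is a version of the lifting property of the Bruhat order; see \cite{BB} for that property and for the facts on roots used below.

\begin{proof}[Proof of Proposition~\ref{pp:coxeter}]
Choose $N$ so that all the data and markings involved fit into $N\times N$ arrays. Represent a datum by a vector $y=(r,c,(p_{ij}))\in\mathbb R^{2+N^2}$ whose rows $(p_{i1},\dots,p_{iN})$ are the partitions, with parts in any order. Let $e_r,e_{ij}$ be the coordinate vectors of $r,p_{ij}$. For $j<N$ put
\begin{align*}
a_0&=e_r+\sum_ie_{i1},&h_0(y)&=2r-c-\sum_i(r-p_{i1}),\\
a_{ij}&=e_{i,j+1}-e_{ij},&h_{ij}(y)&=p_{i,j+1}-p_{ij}.
\end{align*}
The vectors $a_k$ are linearly independent, and $(h_k(a_{k'}))$ is the Cartan matrix of a star-shaped graph. The reflections $s_ky=y-h_k(y)a_k$ thus generate a root system with simple roots $a_k$. For a real root $\theta=\sum b_ka_k$ put $h_\theta=\sum b_kh_k$ and $s_\theta y=y-h_\theta(y)\theta$. Then $h_{s_k\theta}(s_ky)=h_\theta(y)$.

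The $s_{ij}$ generate the group $W_0$ of permutations within rows. A move is represented by $y\mapsto us_0u^{-1}y=s_{ua_0}y$ for some $u\in W_0$. The root $ua_0$ is positive and has $r$-coordinate one.

Let $\preceq$ be the preorder generated by
\[
s_\theta y\preceq y\qquad\text{for $\theta>0$ and $h_\theta(y)\ge0$}.
\]
The rank is monotone for $\preceq$. Put $\pi_ky=s_ky$ if $h_k(y)>0$, and $\pi_ky=y$ otherwise. Then $\pi_ky\preceq y$ and $\pi_ky\preceq s_ky$.

Each $\pi_k$ is monotone. Indeed, let $y'=s_\theta y$ with $\theta>0$ and $h_\theta(y)\ge0$. If $\theta=a_k$, then $\pi_ky'=\pi_ky$. Otherwise $s_k\theta>0$, so $s_ky'=s_{s_k\theta}s_ky\preceq s_ky$. Thus $\pi_ky'$ lies below both $y$ and $s_ky$, and $\pi_ky$ is one of these two.

Let $S$ sort every row in decreasing order. It is a fixed composition of the $\pi_{ij}$, so it is monotone and $Sy\preceq y$. The same then holds for $g=S\pi_0S$. If $y_0$ represents $\mm_0$, then $g^ky_0$ represents $\mm_k$.

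Let $y$ be obtained from $y_0$ by moves, $k$ of which lower the rank. We show by induction on the number of moves that $g^ky_0\preceq y$. Let $y'=us_0u^{-1}y$ be the result of one more move. If it does not lower the rank, then $h_{ua_0}(y')\ge0$, so $y\preceq y'$. If it does, use $Sy=Su^{-1}y\preceq u^{-1}y$ to get
\[
g^{k+1}y_0\preceq gy\preceq S\pi_0u^{-1}y\preceq Ss_0u^{-1}y=Sy'\preceq y'.
\]
Finally, $g^ny_0\preceq g^ky_0$ for $k\le n$.
\end{proof}

\subsection{Details of the proof: the spectral datum}\label{sc:datum}
Let $T$ be the set of pairs $(\ell,s)$, where $\ell\in\cC$ has rank one and $s\ge-1$ is real. We identify $(\ell,s)$ with $(\ell',s)$ if $\ell\simeq\ell'$ or $\slope(\ell'\otimes\ell^{-1})\le s$. This is a metric tree with edges of length one. Its vertices are the points of integral \emph{height} $s$, and they are \emph{even} or \emph{odd} according to the parity of $s$. The leaves $(\ell,-1)$ are odd. We abbreviate $(\one,s)$ to $[s]$.

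Let $W\in\cC$ be indecomposable. By (F1) and (F2) there is $\ell$ such that one of the following holds:
\begin{itemize}
\item $W\simeq\ell\otimes U_n$; we then put $t_W=-1/n$;
\item $W\otimes\ell^{-1}$ has a non-integral slope, which we call $t_W$.
\end{itemize}
The point $P(W)=(\ell,t_W)\in T$ does not depend on the choice of $\ell$. It is never a vertex of height $\ge0$, and $t_W\rk W$ is an integer. If $W$ is not unipotent, the upward ray from $P(W)$ first meets the ray $\{[s]\}$ at height $\slope W$.

Fix $V\in\cC$. Below, $W$ runs over the indecomposable summands of $V$, with multiplicity. Define a convex function on $T$ by
\[
d_V(w)=\frac12\sum_W\rk W\,\bigl(\dist(w,P(W))+t_W+1\bigr).
\]
For $w=(\ell,s)$ and $u=\slope(W\otimes\ell^{-1})$, the term of $W$ is $\rk W\cdot(\max(s,u)-\frac{s-1}2)$. At odd vertices the only exception is $s=-1$, $W=\ell\otimes U_n$, where the term is $n-1$. So $d_V$ takes non-negative integral values at odd vertices, and
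\begin{equation}\label{eq:d}
d_V(\ell,-1)=\delta(V\otimes\ell^{-1}),\quad d_V(\ell,1)=\delta'(V\otimes\ell^{-1}),\quad d_V(\ell,s)\ge\frac{s+1}2\rk V .
\end{equation}

For positive integers $\rho,\sigma$, let $\langle\rho|\sigma\rangle$ be the partition $(\sigma,\dots,\sigma,\sigma')$ of $\rho$ with $0<\sigma'\le\sigma$. It equals $(\rho)$ if $\sigma\ge\rho$. Let $B$ be an even vertex and $w$ a neighbor of $B$. Denote by $\lambda(B,w)$ the termwise sum of the partitions
\[
\bigl\langle\,\rk W\bigm|\dist(B,P(W))\rk W\,\bigr\rangle
\]
over all $W$ such that $P(W)$ lies in the direction of $w$ from $B$. Let $p(B,w)\ge0$ be its first part. Put
\[
\mu_B(V)=\bigcup_w\lambda(B,w).
\]
This is a partition of $\rk V$. Note that a summand of rank $\rho$, irregularity $\sigma$ and slope greater than an even number $s\ge0$ contributes $\langle\rho|\sigma-s\rho\rangle$ to $\lambda([s],[s+1])$.

A summand $W$ in the direction of $w$ contributes $\rk W\min(1,\dist(B,P(W)))$ to $p(B,w)$. Hence for two neighbors $w,w'$ of $B$,
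\begin{equation}\label{eq:diff}
d_V(w')-d_V(w)=p(B,w)-p(B,w').
\end{equation}

Now let $w$ be any odd vertex, and let $w_B$ be the neighbor of $B$ on the path to $w$. Mark the part $p(B,w_B)$ of $\mu_B(V)$, and call the remainder $\nu_B(V,w)$. A summand in the direction of $w_B$, at distance at least one from $B$, contributes only to the marked part. This gives the following rule.
\begin{itemize}
\item[($*$)] $W$ contributes to $\nu_B(V,w)$ only if the path from $w$ to $P(W)$ enters the edge leading from $w_B$ to $B$.
\end{itemize}
In particular, almost all $\nu_B(V,w)$ are empty.

Some further partitions appear only after a local Fourier transform. (These transforms act like blow-ups of a plane curve; compare \cite{Hi2}.) By induction on $\rk V$ we define multisets of non-empty partitions $H(V)$, $R(V,w)$, $R_0(V)$ and $R_2(V)$, all empty for $V=0$. Put
\[
R(V,w)=\{\nu_B(V,w):B\text{ even}\}\sqcup H(V).
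\]
For $s=0,2$, let $R_s(V)$ be $R(V,[s-1])$ with the term $B=[s]$ omitted. For an edge $e$ of $T$, let $V_e$ be the sum of the $W$ with $P(W)$ inside $e$. Put
\begin{equation}\label{eq:H}
H(V)=\bigsqcup_{e=\{(\ell,0),(\ell,1)\}}R_0\bigl(\alpha(V_e\otimes\ell^{-1})\bigr)\ \sqcup\bigsqcup_{e=\{(\ell,1),(\ell,2)\}}R_2\bigl(\beta(V_e\otimes\ell^{-1})\bigr),
\end{equation}
with one $\ell$ chosen for each edge. The slopes of $V_e\otimes\ell^{-1}$ lie in $(0,1)$ in the first union and in $(1,2)$ in the second. So $\alpha$ and $\beta$ strictly lower the rank of each nonzero term, and the recursion ends.

Call an autoequivalence $\varphi$ of the abelian category $\cC$ an \emph{isometry} if it preserves $\rk$ and $\irreg\HOM$. Twists and changes of coordinate are isometries. Another example is an autoequivalence of a sum of some categories $\cC^s$, $s>0$, that preserves ranks, slopes and $\kappa$, extended by the identity on the other slopes; it fixes $\one$. An isometry acts on $T$ preserving heights, and $P(\varphi W)=\varphi P(W)$.

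\begin{lemma}\label{lm:iso}
$H(V)$ does not depend on the choices in \eqref{eq:H}. For an isometry $\varphi$ we have $H(\varphi V)=H(V)$ and $R(\varphi V,\varphi w)=R(V,w)$. If $\varphi$ fixes $\one$, then $R_s(\varphi V)=R_s(V)$.
\end{lemma}
\begin{proof}
We use induction on the rank. Clearly $\nu_{\varphi B}(\varphi V,\varphi w)=\nu_B(V,w)$, so it is enough to treat $H$. Let $\ell$ and $\ell'$ be the choices for the edges $e$ and $\varphi e$. The isometry $X\mapsto\varphi(X\otimes\ell)\otimes\ell'^{-1}$ fixes the edge $\{[0],[1]\}$ or $\{[1],[2]\}$ pointwise. It therefore restricts to a slope-preserving autoequivalence of $\cC^{(0,1)}$ or $\cC^{(1,2)}$.

Conjugate this restriction by $\alpha$ or $\beta$. By Lemma~\ref{lm:kappa}, we get an autoequivalence of $\cC^{>0}$ or $\cC^{>2}$ that extends to an isometry fixing $\one$. It carries the object attached to $(V,e)$ in \eqref{eq:H} to the object attached to $(\varphi V,\varphi e)$. By induction, the two contributions agree. The case $\varphi=\mathrm{id}$ gives independence of the choices.
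\end{proof}

\begin{lemma}\label{lm:half}
If $\nu\in H(V)$, then $2|\nu|\le\rk V$.
\end{lemma}
\begin{proof}
Suppose $\nu\in R_s(V')$, where $V'$ is the object attached to an edge $e$ in \eqref{eq:H}. Its slopes exceed $s$. If $\nu\in H(V')$, use induction. Otherwise $\nu=\nu_B(V',[s-1])$ with $B\ne[s]$. By ($*$), summands of $V'$ of slope in $(s,s+1)$ do not contribute to $\nu$.

Each remaining summand has invariants $(\rho,\sigma)$ with $\sigma\ge(s+1)\rho$, and contributes at most $\rho$ to $|\nu|$. It comes from a summand of $V_e$ of rank $\rho+\sigma$ if $s=0$, and of rank $\sigma-\rho$ if $s=2$. In both cases this rank is at least $2\rho$.
\end{proof}

When $w$ is replaced by another neighbor of the same even vertex $B$, only the remainder at $B$ changes. So by \eqref{eq:diff}, the integer
\[
c(V)=d_V(w)-\sum_{\nu\in R(V,w)}|\nu|
\]
does not depend on the odd vertex $w$.

\begin{definition}
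Let $\cL$ have rank $r$, and write $V_x=\Psi_x(\cL)$. The spectral datum $\mm(\cL)$ has rank $r$ and constant $c=\sum_xc(V_x)$. Its partitions are all the $\mu_B(V_x)$, together with all the $\nu\cup(r-|\nu|)$ for $\nu\in H(V_x)$.
\end{definition}

By Lemma~\ref{lm:iso}, equivalent local systems have the same datum.

A family of odd vertices $(w_x)_{x\in\PP}$, almost all equal to $[-1]$, defines a marking of $\mm(\cL)$. We mark $\mu_B(V_x)$ according to $w_x$ as above, and we mark the part $r-|\nu|$ for $\nu\in H(V_x)$. The remainders are $\bigsqcup_xR(V_x,w_x)$, and the value is
\begin{equation}\label{eq:value}
\sum_xd_{V_x}(w_x)-r .
\end{equation}

\subsection{Details of the proof: steps induce moves}
The \emph{Fourier marking} of $\mm(\cL)$ is given by $w_\infty=[1]$ and $w_x=[-1]$ for $x\in\Aff$. Let $R(\cL)$ be its multiset of remainders. By \eqref{eq:rkF}, \eqref{eq:d} and \eqref{eq:value}, its value is $\rk\ft\cL$.

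\begin{lemma}\label{lm:fourier}
If $\cL$ is irreducible and $\ft\cL\ne0$, then $R(\cL)=R(\ft\cL)$. Consequently, $\mm(\cL)$ and $\mm(\ft\cL)$ have the same constant $c$ and are related by a move.
\end{lemma}
\begin{proof}
For $V\in\cC$ put $A(V)=\{\mu_{[0]}(V)\}\sqcup R_0(V)$. By ($*$), $R_0(V)=R_0(V^{>0})$. We prove three local identities.

\emph{(a) For any $V$, we have $R(V,[-1])=A(V/V^{hor})$.} Passing to $V/V^{hor}$ replaces each summand $U_n$ by $U_{n-1}$ and changes nothing else. Since $U_n$ contributes $\langle n|1\rangle$ to $\lambda([0],[-1])$, this deletes exactly the marked part of $\mu_{[0]}(V)$.

\emph{(b) For $V\in\cC^{<1}$, we have $R(V,[1])=A(\alpha V)$.} By ($*$) and \eqref{eq:H},
\[
R(V,[1])=\{\nu_{[0]}(V,[1])\}\sqcup R_0(\alpha V).
\]
On tame objects $\alpha$ is a rank-preserving equivalence, so it preserves the parts of $\mu_{[0]}$ that come from the leaves. A wild summand with invariants $(\rho,\sigma)$ contributes $\langle\rho|\sigma\rangle$ to $\lambda([0],[1])$. Deleting the first part leaves $\langle\rho-\sigma|\sigma\rangle$, which is the contribution of its image under $\alpha$. Hence $\nu_{[0]}(V,[1])=\mu_{[0]}(\alpha V)$.

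\emph{(c) For $V\in\cC^{>1}$, we have $R(V,[1])=R(\beta V,[1])$.} Write $\nu(V)=\nu_{[2]}(V,[1])$, so that $R(V,[1])=\{\nu(V)\}\sqcup R_2(V)$. Split $V$ into its parts of slopes $<2$, $=2$ and $>2$. Their points lie in different directions from $[2]$. Therefore $\nu(V)$ is the union of the three corresponding partitions, and by ($*$) the multiset $R_2(V)$ splits in the same way. So it is enough to show that $\beta$ preserves $\nu$ and $R_2$ on each part.

On slope $2$, the functor $\beta$ extends to an isometry fixing $\one$ (Lemma~\ref{lm:kappa}), and Lemma~\ref{lm:iso} applies.

If the slopes lie in $(1,2)$, then $R_2(V)=H(V)=R_2(\beta V)$ by ($*$) and \eqref{eq:H}. A summand with invariants $(\rho,\sigma)$ contributes $\langle\rho|2\rho-\sigma\rangle$ to $\lambda([2],[1])$. Deleting the first part leaves $\langle\sigma-\rho|2\rho-\sigma\rangle$. This is the contribution of its image under $\beta$ to $\lambda([2],[3])$. Hence $\nu(V)=\nu(\beta V)$.

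If the slopes exceed $2$, apply the previous case to $\beta V$, and recall that $\beta^2$ is a change of coordinate. This proves (c).

Now decompose $V=\Psi_\infty(\cL)$ as $V^{>1}\oplus\bigoplus_a(V\otimes\cE_a)^{<1}\otimes\cE_a^{-1}$. The points of these pieces lie in different directions from $[1]$, so $R(V,[1])$ is the disjoint union of their contributions. Twisting by $\cE_a$ fixes $[1]$. By (a), (b) and \eqref{eq:phase},
\[
R(\cL)=\bigsqcup_{a\in\Aff}A(\Phi_a(j_{!*}\cL))\ \sqcup\bigsqcup_{a\in\Aff}A(\Phi_a(j_{!*}\ft\cL))\ \sqcup\ R(\Psi_\infty(\cL)^{>1},[1]).
\]
The Fourier transform of $\ft\cL$ is $\cL$ up to the sign of the coordinate. Replacing $\cL$ by $\ft\cL$ thus exchanges the first two terms. It preserves the third by (c) and \eqref{eq:phase}. Finally, both constants equal $\rk\cL+\rk\ft\cL-\sum_{\nu\in R(\cL)}|\nu|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:move}]
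It remains to treat $\cL'=\cL\mc\cK$. Let $r,r',\hat r$ be the ranks of $\cL,\cL',\ft\cL$. By \eqref{eq:mc} and Lemma~\ref{lm:fourier}, the three data have the same $c$, and
\[
R(\cL)=R(\ft\cL),\qquad R(\cL')=R(\ft\cL\otimes\cK^{-1}).
\]
The last multiset comes from the marking of $\mm(\ft\cL)$ that differs from the Fourier marking only in having $w_0=(\Psi_0(\cK),-1)$. So the two markings differ only in the partition $\mu_{[0]}(\Psi_0(\ft\cL))$. Write this partition as $\tau\cup(u,v)$, where $u$ and $v$ are the two marked parts. Then
\[
R(\cL)=R'\sqcup\{\tau\cup(v)\},\qquad R(\cL')=R'\sqcup\{\tau\cup(u)\}
\]
for some $R'$. With $C=c+|\tau|+\sum_{\nu\in R'}|\nu|$, we have
\[
r+\hat r=C+v,\qquad r'+\hat r=C+u,\qquad\hat r=|\tau|+u+v .
\]
Hence the number $q=r-|\tau|-v$ also equals $r'-|\tau|-u$.

So $\mm(\cL)$ contains the partition $\tau\cup(v,q)$, and $\mm(\cL')$ contains $\tau\cup(u,q)$, each with $q$ marked. Mark $v$ and $u$ instead. Both multisets of remainders become $R'\sqcup\{\tau\cup(q)\}$, and $C+q=r+|\tau|+u+q=r+r'$. This is a move.
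\end{proof}

\subsection{Details of the proof: the best move}

\begin{proof}[Proof of Proposition~\ref{pp:best}]
For each $x$ choose an odd vertex $w_x=(\ell_x,s_x)$ minimizing $d_{V_x}$ among odd vertices. If $V_x$ is trivial, then $w_x=[-1]$.

We claim that the corresponding marking is best. For the partitions coming from $H(V_x)$, this is Lemma~\ref{lm:half}. For the others, write $V=V_x$ and $w=w_x$, and let $w'\ne w_B$ be a neighbor of an even vertex $B$. The vertex $w_B$ lies on the path from $w$ to $w'$. By convexity,
\[
d_V(w_B)\le\max(d_V(w),d_V(w'))=d_V(w').
\]
By \eqref{eq:diff}, $p(B,w_B)\ge p(B,w')$. So $p(B,w_B)$ is a largest part of $\mu_B(V)$, as claimed.

Thus $r^*+r=\sum d_{V_x}(w_x)\le D(\cL)$, and $D(\cL)<2r$ implies $r^*<r$. Conversely, suppose $r^*<r$. The inequality in \eqref{eq:d} gives $\sum(s_x+1)/2\le1$. In particular all $s_x$ equal $\pm1$, so $r^*+r=D(\cL)$. There are two cases.

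\emph{Case I: all $s_x=-1$.} Take $\ell$ and $\cK$ as in \eqref{eq:glob}. If $\cK$ were trivial, \eqref{eq:EP} would give $\chi(\cL\otimes\ell^{-1})=2r-D(\cL)>0$. This is impossible, because $H^0$ and $H^2$ vanish for an irreducible system of rank greater than one. So $\cK$ is nontrivial, and by \eqref{eq:rkM} the system $(\cL\otimes\ell^{-1})\mc\cK$ has rank $r^*$.

\emph{Case II: $s_x=1$ for exactly one $x$.} Move this point to $\infty$, and take $\ell$ as in \eqref{eq:glob}. Tame twists do not change $\delta'$. So by \eqref{eq:rkF}, $\ft{(\cL\otimes\ell^{-1})}$ has rank $r^*$.
\end{proof}

\subsection{Details of the proof: the rigid case}\label{sc:rigid}
Rank one systems are rigid, and steps preserve rigidity. To prove Theorem~\ref{th:main}\eqref{it:rigid}, it remains to show that $D(\cL)<2r$ for rigid $\cL$. We follow the estimates of \cite[Section~4]{Ar}, which Corollary~\ref{co:kappa} makes available in every characteristic. Since $\sum_x\delta(\END(V_x))=2r^2-2$, it suffices to prove that
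\begin{equation}\label{eq:end}
\delta(\END(V))\ge r\min(d(V),2r)\qquad\text{for $V\in\cC$ of rank $r$}.
\end{equation}

The function $\delta$ is superadditive in exact sequences. So $V$ has an irreducible constituent $Q$ with
\[
\delta(\END(V))\ge r\,\delta(\HOM(Q,V))/\rk Q .
\]
If $\rk Q=1$, this gives \eqref{eq:end}. Otherwise twist $V$ so that $Q$ has non-integral slope $s=a/b$, in lowest terms. For an irreducible constituent $W$ of $V$ of slope $u$, put $f=\delta(\HOM(Q,W))/(\rk Q\rk W)$. If $u\ne s$, then $f=1+\max(s,u)$. If $u=s$, then both ranks are at least $b$ and $\dim\Hom(Q,W)\le1$, so Corollary~\ref{co:kappa} gives
\[
f\ge1+s-(a+1)/b^2 .
\]

If $s<2$, then $a+1\le\min(b^2,ab)$. Hence $f\ge\max(u,1)$ for all $W$, and $\delta(\HOM(Q,V))/\rk Q\ge\delta'(V)\ge d(V)$. If $s>2$, then $a(b-1)-1\ge2b^2-b-2\ge b^2$. Hence $f\ge2$ for all $W$, and $\delta(\HOM(Q,V))/\rk Q\ge2r$. This proves \eqref{eq:end} and completes the proof of Theorem~\ref{th:main}.\qed

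\section{Applications}

\subsection{Computing the length}
A rank one system has $c=0$ and only trivial partitions. Since moves preserve $c$, every irreducible rigid $\cL$ has $c=0$. Its length is therefore the number of steps in Katz's classical reduction of the tuple of partitions $\mm(\cL)$.

\begin{example}
If $\cL$ is tame, $\mm(\cL)$ is its usual spectral type, and Katz's original algorithm produces a greedy sequence. By Theorem~\ref{th:main}, no use of Fourier transforms and irregular twists can shorten it.
\end{example}

\begin{example}
The Kloosterman (Bessel) system of rank $r>1$ on $\Gm$ has formal type $U_r$ at $0$ and slope $1/r$ at $\infty$. At both points $\mu_{[0]}=(1^r)$, and \eqref{eq:H} gives $H=\{(1)\}$ at $\infty$. The partitions of its datum are $(1^r),(1^r),(r-1,1)$, as for the hypergeometric equation. Its length is $r-1$, the largest possible in rank $r$.
\end{example}

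\begin{example}\label{ex:slow}
Let $\cL$ be the Fourier transform of the rank one connection with solution $\prod_{i=1}^r(z-a_i)^{\lambda_i}$, where $r>1$ and the $\lambda_i$ are generic. It has rank $r$ and length one. All constituents of its formal types have rank one, so the algorithm of \cite{Ar} applies a middle convolution. After a translation of the $a_i$, this deletes one factor from the product. That algorithm therefore takes $r-1$ steps.
\end{example}

\subsection{Reductions by Fourier transforms alone}
By \eqref{eq:mc}, one can also reduce a rigid system using only twists, M\"obius transformations and Fourier transforms.

\begin{corollary}
Let $\cL$ be irreducible and rigid. Among all such reductions of $\cL$ to rank one, the least number of rank-lowering Fourier transforms equals the length of $\cL$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{th:main}\eqref{it:opt}. To attain it, take the greedy sequence constructed in the proof of Proposition~\ref{pp:best}. In Case~I, first move a nonsingular point to $\infty$, and write the middle convolution as two Fourier transforms. By \eqref{eq:rkF}, the first one produces the rank $D(\cL)=r+r^*>r$. So only the second one lowers the rank.
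\end{proof}

\section{Remarks}

\subsection{Total number of Fourier transforms}
Suppose that Fourier transforms which do not lower the rank are counted too. For a rigid system of length $n$, the least total number lies between $n$ and $2n$. We have not determined it.

\subsection{Other integral representations}
The length is the least number of integrations in a representation of $\cL$ by iterated Euler and Laplace transforms. We make no claim about integral representations of other shapes. For special exponents these can be shorter: an irreducible hypergeometric equation with finite monodromy has algebraic solutions. We do not know whether they can be shorter for generic exponents.

\end{document}
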